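# The propagation time of probabilistic zero forcing on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution, in total variation, of the propagation time of probabilistic zero forcing on $G(n,p)$ for all $p$ from the connectivity threshold up to $p=1$. For most of this range, at best the order of magnitude was known. We also determine the first-order asymptotics on the giant component, down to any constant average degree greater than one. In that range, pendant trees cause a logarithmic delay, which disappears at $np=\frac13\log n$.

## 1. Introduction

Probabilistic zero forcing was introduced by Kang and Yi [KY]. Initially one vertex $v$ is blue and all others are white. Let $B_t$ be the blue set after $t$ rounds. In round $t+1$, each blue vertex $u$ forces each of its white neighbours to turn blue, independently, with probability $|N[u]\cap B_t|/\deg u$.

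We take $G=G(n,p)$, put $d=np$, and fix $v$. Let $T$ be the number of rounds until the component of $v$ is entirely blue. Probabilities refer to both the graph and the process, and "whp" means with probability $1-o(1)$. Logarithms without a base are natural.

### Previous results

Geneson and Hogben [GH] bounded the expected propagation time by $O(\log^2 n)$ for constant $p$. Chan et al. [C+] showed that it has order $\log\log n$ on the complete graph. English, MacRury and Prałat [EMP] proved that if $d\gg\log n$, then whp
$$(1-o(1))\max\{\log_2\log n,\ \log_4(1/p)\}\le T\le(1+o(1))\big(\log_2\log n+\log_3(1/p)\big).$$
These bounds agree only when $p=(\log n)^{-o(1)}$. Other work treats worst-case graphs [NS, JPS], hypercubes and grids [BMP]. To my knowledge, the bounds of [EMP] are still the best for $G(n,p)$, and no sharp result is known for $d=O(\log n)$. For the related push and pull protocols, the asymptotic distribution on the complete graph was found in [DPR, PR].

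### New results

The *star chain* describes a blue vertex of degree $D$ acting alone. It starts at $k_0=k\in\{1,\dots,D+1\}$ and evolves by
$$k_{j+1}=k_j+\xi_{j+1},\qquad \xi_{j+1}\sim \mathrm{Bin}(D+1-k_j,\ k_j/D),$$
with $D+1$ absorbing. Define
$$g_z(D,k)=\sum_{j\ge1}z^j\,\mathbb E\xi_j,\qquad M_c(z)=\mathbb E\,g_z(1+\mathrm{Po}(c),2).$$
Note that $M_c(1)=c$. For $c>1$, let $\lambda(c)>1$ be the solution of $M_c(1/\lambda)=1$. For $0<c<1$, let $\mu(c)=\sup\{z:M_c(z)\le1\}$. We show that $4-\lambda(c)\asymp(\log c)/c$ as $c\to\infty$, and that $1<\mu(c)\le e^2$, with equality for small $c$.

We need two random variables.

* Let $Z_0=1$, $Z_{i+1}=Z_i+3\,\mathrm{Po}(Z_i)$, and $Z=\lim 4^{-i}Z_i$. This is the martingale limit of a Galton–Watson process with offspring $1+3\,\mathrm{Po}(1)$. It is almost surely positive and has no atoms [AN, Ch. I].
* For $p_0\in(0,1]$, let $\zeta_1,\zeta_2,\dots$ be independent Bernoulli$(p_0)$ variables and put $K(b)=3b-2+2\sum_{i\le\binom{b-1}2}\zeta_i$. Let $\hat b_0=1$, $\hat b_{j+1}=\hat b_j+\mathrm{Po}(K(\hat b_j))$, and $\Theta_{p_0}=\lim2^{-j}\log\hat b_j$. We prove that this limit exists, is positive and has no atoms.

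**Theorem 1.** *Suppose $d-\log n\to\infty$.*

*(a) If $p\to0$, then the total variation distance between $T$ and*
$$\Big\lceil \log_{\lambda(d)}(1/p)+\log_2\log(d\log n)-\log_4(Z/3)\Big\rceil$$
*tends to $0$. If $d\gg\log n\log\log n$, then $\lambda(d)$ may be replaced by $4$.*

*(b) If $p\to p_0\in(0,1]$, then the total variation distance between $T$ and $\lceil\log_2\log n-\log_2\Theta_{p_0}\rceil$ tends to $0$.*

In particular, throughout the connected range,
$$T=\log_{\lambda(d)}(1/p)+\log_2\log d+O_{\mathbb P}(1)=(1+o_{\mathbb P}(1))\big(\log_4(1/p)+\log_2\log n\big).$$

For $D\ge3$ put $\rho_D=(D-1)\log\frac D{D-2}$.

**Theorem 2.** *Condition on $v$ lying in the largest component. The following limits hold in probability.*

*(a) Let $d=c>1$ be constant, and let $c_*<1$ satisfy $c_*e^{-c_*}=ce^{-c}$. Then*
$$\frac T{\log n}\to\frac1{\log\lambda(c)}+\frac1{\log\mu(c_*)}.$$
*The second term equals $1/2$ for all sufficiently large $c$.*

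*(b) If $d\to\infty$ and $d/\log n\to\gamma\in[0,\infty)$, then*
$$\frac T{\log n}\to\frac1{\log4}+\sigma(\gamma),\qquad \sigma(\gamma)=\sup_{D\ge3}\frac{(1-\gamma D)_+}{\rho_D}.$$
*Here $\sigma(0)=1/2$, and $\sigma(\gamma)=0$ exactly when $\gamma\ge1/3$.*

### Method

We reveal the degrees of blue vertices but not their white neighbours, which gives an exact Markov description. A weight function follows the process until about $1/p$ vertices are blue. It adapts the reproductive-value martingale of general branching processes [Ne].

At that scale, $x=p|B_t|$ evolves by $x\mapsto4x+x^2$. The substitution $x=2\cosh\theta-2$ turns this map into $\theta\mapsto2\theta$, and so joins the exponential and doubly exponential phases exactly.

The division into bulk and pendant trees in Theorem 2 is inspired by work on the diameter of sparse random graphs [RW]. We use standard facts on degrees and components of $G(n,p)$ from [JLR].

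## 2. The star chain

The process is monotone in the blue set (see [GH, EMP]). To see this, assign an independent uniform variable to each directed edge in each round, and let the edge fire when its variable is at most the forcing probability.

**Lemma 3.**

*(i) $4-\lambda(c)\asymp(\log c)/c$ as $c\to\infty$.*

*(ii) Let $d>1$, $\lambda=\lambda(d)$ and $h=g_{1/\lambda}$. Then $0\le h(D,k)\le D+1-k$, and*
$$\lambda h(D,k)=\mathbb E[\xi_1+h(D,k+\xi_1)],\qquad \mathbb E\,h(1+\mathrm{Po}(d),2)=1.$$

*(iii) If $\lambda\ge3.9$, then $h(D,k)\le k$, $|h(D,k+1)-h(D,k)|\le2$, and*
$$0\le k-(\lambda-2)h(D,k)\le Ck^{3/2}D^{-1/2}.$$

*Proof.* Part (ii) is immediate from the definitions. We have
$$0\le k-\mathbb E\xi_1=k(k-1)/D\le k^{3/2}D^{-1/2},\qquad \operatorname{Var}\xi_1\le k.\tag{1}$$
Thus $\mathbb Ek_1^2\le4k^2+k\le5k^2$. Induction and Jensen's inequality give
$$\mathbb Ek_j\le2^jk,\qquad \mathbb Ek_j^2\le2\cdot4^jk^2,\qquad \mathbb Ek_j^{3/2}\le3.4^jk^{3/2}.\tag{2}$$

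For $z<1/2$, let $A=\sum_{j\ge0}z^j\mathbb Ek_j$ and $Q=Q_z(D,k)=\sum_{j\ge0}z^j\,\mathbb E[k_j(k_j-1)]/D$. Then $g_z=z(A-Q)$ and also $g_z=(1-z)A-k$. Hence
$$(1/z-2)\,g_z(D,k)=k-(1-z)Q_z(D,k).\tag{3}$$
For $z\le1/3.9$, (1) and (2) give $Q\le Ck^{3/2}D^{-1/2}$. This proves the first and third claims of (iii).

Couple the chains started from $k$ and $k+1$ monotonically. By (1), their expected difference at most doubles in each step. So the two values of $h$ differ by at most $\sum_{j\ge1}(2/\lambda)^j\le2$.

For (i), the bound on $Q$ and (3) first give $\lambda(c)=4-O(c^{-1/2})$. At $z=1/\lambda(c)$, (3) gives
$$4-\lambda(c)=(1-z)\,\mathbb E\,Q_z(1+\mathrm{Po}(c),2).$$
Degrees outside $[c/2,2c]$ contribute $e^{-\Omega(c)}$. For $D$ in this interval, $(4z)^{\log_2D}=O(1)$, so
$$Q\le \frac CD\sum_jz^j\min(4^j,D^2)=O\Big(\frac{\log c}c\Big).$$
Conversely, (1) and (2) give $\mathbb Ek_j\ge2^{j+1}-C4^j/D$ when $k_0=2$. So $\mathbb E[k_j(k_j-1)]\ge4^j/2$ whenever $2^j\le D/C$. Since $z\ge1/4$, we get $Q=\Omega((\log c)/c)$. ∎

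The expansion $\rho_D=2\sum_{i\ge0}(D-1)^{-2i}/(2i+1)$ shows that $\rho_D$ decreases to $2$. Set $\rho_1=\rho_2=\infty$.

**Lemma 4.** *Suppose a blue vertex has at least one blue neighbour and $r\ge1$ white neighbours.*

*(i) In the next round it forces none of them with probability at most $e^{-\rho_{r+1}}<e^{-2}$. Equality holds if it has exactly one blue neighbour.*

*(ii) For $1\le z<e^2$, the time $\tau$ until all its neighbours are blue satisfies $\mathbb Ez^\tau\le C_z^{\,r}$.*

*Moreover, $1<\mu(c)\le e^2$ for $0<c<1$, with equality for small $c$.*

*Proof.* If the closed neighbourhood contains $k\ge2$ blue vertices, the probability in (i) is $\big(\frac{r-1}{k+r-1}\big)^r$. This proves (i). So $\tau$ is dominated by a sum of $r$ independent geometric variables with failure probability $e^{-2}$, which proves (ii).

In the star chain, the holding time $\tau_0$ at $k=2$ has $\mathbb Ee^{2\tau_0}=O(D^2)$, by the expansion of $\rho_D$. For $k\ge3$ the holding probability is at most $\big(\frac{r+1}{r+2}\big)^re^{-2}\le\frac23e^{-2}$. Hence $g_{e^2}(D,2)\le C^D$.

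It follows that $M_c$ is finite and continuous on $[0,e^2]$, and that $M_c(e^2)\to0$ as $c\to0$. For $z>e^2$, part (i) gives $g_z(D,2)=\infty$ for large $D$. The claims about $\mu$ follow. ∎

## 3. One round

From now on, either $d>1$ is constant, or $d\to\infty$ and $n$ is large enough that $\lambda=\lambda(d)\ge3.9$. In the first case, constants $C$ may depend on $d$.

Let $W_t$ be the white set, $b_t=|B_t|$ and $m_t=|W_t|$. For $u\in B_t$ put
$$D_u=\deg u,\qquad k_u=|N[u]\cap B_t|,\qquad r_u=D_u+1-k_u,\qquad \Lambda_u=r_uk_u/D_u.$$
Thus $r_u$ counts the white neighbours of $u$, and $\Lambda_u$ is the expected number it forces (zero if $D_u=0$). With sums over $u\in B_t$, define
$$K_t=\sum k_u,\qquad R_t=\sum r_u,\qquad \Lambda_t=\sum\Lambda_u,$$
$$H_t=\sum h(D_u,k_u),\qquad V_t=\sum k_u^{3/2},\qquad S_t=K_t+d^{-2}\sum r_u^2.$$
Let $X_t=e(G[B_t])-b_t+1\ge0$ be the number of surplus edges of the connected blue graph. Then
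$$K_t=3b_t-2+2X_t,\qquad b_t,\Lambda_t\le K_t\le S_t,\qquad \Lambda_t/\lambda\le H_t\le R_t\le dS_t.\tag{4}$$

Let $\mathcal F_t$ record all forces up to time $t$, the graph $G[B_t]$, and the degrees of blue vertices.

**Lemma 5.** *Given $\mathcal F_t$, the sets $N(u)\cap W_t$ for $u\in B_t$ and the graph $G[W_t]$ are independent. Each $N(u)\cap W_t$ is a uniform $r_u$-subset of $W_t$, and $G[W_t]$ is distributed as $G(m_t,p)$.*

*Proof.* The probability of the recorded forces is the same for every graph with the recorded blue subgraph and blue degrees. So the conditional law of $G$ is that of $G(n,p)$ conditioned only on this subgraph and these degrees. ∎

In the rest of this section we condition on $\mathcal F_t$, omit the subscript $t$, and mark time $t+1$ by a prime. Let $F_u$ be the set forced by $u$, and put
$$\xi_u=|F_u|,\qquad N=\sum_u\xi_u,\qquad Y=\bigcup_uF_u.$$
The $F_u$ are independent, $\xi_u\sim\mathrm{Bin}(r_u,k_u/D_u)$, and $F_u$ is uniform given its size. Given all the $F_u$, the other white neighbours of each $u$ form a uniform subset of $W\setminus F_u$, independently over $u$, and $G[W]$ is still distributed as $G(m,p)$.

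Each white vertex lies in $F_u$ with probability $\Lambda_u/m$. Two given white vertices both do so with probability at most $(\Lambda_u/m)^2$. So the events of remaining white are pairwise nonpositively correlated, and
$$\mathbb Em'=m\prod_u(1-\Lambda_u/m),\qquad \operatorname{Var}m'=\operatorname{Var}|Y|\le\min(\mathbb Em',\mathbb E|Y|).\tag{5}$$

Let $e_u$ be the number of neighbours of $u$ in $Y\setminus F_u$. Given the forced sets, the $e_u$ are independent hypergeometric variables with means
$$\frac{(r_u-\xi_u)(|Y|-\xi_u)}{m-\xi_u}\le\frac{r_u|Y|}m.\tag{6}$$
Counting new edges, and pairs of forces with a common target, gives
$$X'-X=(N-|Y|)+\sum_ue_u+e(G[Y]),\qquad \mathbb E(N-|Y|)\le\Lambda^2/m.\tag{7}$$

**Lemma 6.** *If $b\le n/2$, then:*

*(a) $\mathbb E(X'-X)\le CpS^2$ and $\mathbb ES'\le S+C\Lambda+CpS^2$.*

*(b) $H'=\lambda H+\Delta+\mathcal E$, where $\Delta$ and $\mathcal E$ are $\mathcal F_{t+1}$-measurable and*
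$$\mathbb E\Delta=0,\qquad\mathbb E\Delta^2\le CS,\qquad\mathbb E|\mathcal E|\le CpS^2.$$

*(c) $\mathbb EV'\le3.5V+CS(1+pS)^2$.*

*Proof.* We use $1/m\le2p$, $R/m\le2pS$, and $\mathbb EN^i\le CS^i$ for $i\le3$.

(a) The first bound follows from (6) and (7). For the second, note that $K'-K=3|Y|+2(X'-X)$ and that the old values $r_u$ do not increase. Given the forced sets, the values $r'_w$ for $w\in Y$ are independent $\mathrm{Bin}(m-|Y|,p)$ variables, with second moments at most $2d^2$.

(b) Let $\bar h$ be the mean of $h(1+r'_w,2)$ given the forced sets. We claim that
$$|\bar h-1|\le Cp(1+b+|Y|).\tag{8}$$
If $d\to\infty$, use $h(\cdot,2)\le2$ and the bound $d_{\rm TV}(\mathrm{Bin}(m',p),\mathrm{Po}(m'p))\le p$ from [BH]. The two Poisson means $m'p$ and $d$ differ by $p(b+|Y|)$.

If $d$ is constant, write $\mathrm{Bin}(m',p)$ and $\mathrm{Po}(d)$ as sums of $n$ independent terms. Couple them so that $m'$ pairs of terms differ with probability at most $p^2$ each, and the others with probability at most $p$ each. Then $h(1+r,2)\le r$ gives (8).

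Define
$$\Delta=\sum_{u\in B}\big[\xi_u+h(D_u,k_u+\xi_u)-\lambda h(D_u,k_u)\big]+\sum_{w\in Y}\big[h(1+r'_w,2)-\bar h\big].$$
It has mean zero by Lemma 3(ii). The terms of the first sum are independent. Their variances are at most $9k_u$ if $d\to\infty$, by Lemma 3(iii), and at most $r_u^2$ if $d$ is constant. The second sum has conditional variance at most $C|Y|$. Hence $\mathbb E\Delta^2\le CS$.

The remainder is
$$\mathcal E=(|Y|\bar h-N)+\sum_{u\in B}\big[h(D_u,k_u+\xi_u+e_u)-h(D_u,k_u+\xi_u)\big]+\sum_{w\in Y}\big[h(D_w,k'_w)-h(1+r'_w,2)\big].$$
Each of its three parts has expected absolute value at most $CpS^2$:

* For the first, use (7) and (8).
* A term of the second is at most $2e_u$ in absolute value if $d\to\infty$, and at most $r_ue_u$ if $d$ is constant. Apply (6).
* A term of the third vanishes if $k'_w=2$. In general its absolute value is at most $3(k'_w-2)$ if $d\to\infty$, and at most $r'_w(k'_w-2)$ if $d$ is constant. Given the forced sets, $r'_w$ and $k'_w$ are independent. Now use $\sum_w(k'_w-2)\le2(X'-X)$ and (a).

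(c) For an old vertex, $(k_u+\xi_u+e_u)^{3/2}\le1.02(k_u+\xi_u)^{3/2}+Ce_u^2$. The first terms have total expectation at most $3.5V$, by (2). By (6), $\mathbb E\sum e_u^2\le C(pS^2+p^2S^3)$.

For $w\in Y$, let $f_w$ count the vertices forcing $w$. Then $\mathbb E\sum f_w^2\le\Lambda+\Lambda^2/m$. Given the forced sets, $k'_w-1-f_w$ is a sum of independent indicators with mean at most $p(2S+N)$. So $\mathbb E\sum_{w\in Y}(k'_w)^2\le CS(1+pS)^2$. ∎

## 4. The exponential phase

**Lemma 7.** *Suppose $\varepsilon:=p\lambda^t\le1/4$. There is an event $\mathcal A$ of probability at least $1-C\varepsilon^{1/4}$ such that $\mathbb E[S_t;\mathcal A]\le C\lambda^t$ and*
$$\mathbb E\big[\,|\lambda^{-t}H_t-\lambda^{-i}H_i|;\mathcal A\big]\le C(\lambda^{-i/2}+\varepsilon^{1/2})\qquad(0\le i\le t).\tag{9}$$
*If $d\to\infty$, then also $\mathbb E[V_t;\mathcal A]\le C\lambda^t$.*

*Proof.* For $j\le t$ put $\beta_j=\varepsilon^{-1/4}\lambda^{j+(t-j)/4}$. Then
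$$\beta_j\le\varepsilon^{3/4}/p\le n/2,\qquad \sum_{j\le t}\lambda^{-j}p\beta_j^2\le C\varepsilon^{1/2}.\tag{10}$$
Let $\mathcal A_j=\{S_i\le\beta_i\text{ for all }0\le i\le j\}$ and $\mathcal A=\mathcal A_t$. Write $\tilde H_j=\mathbb E[H_j;\mathcal A_{j-1}]$, and define $\tilde S_j$ and $\tilde V_j$ in the same way. Their initial values are $O(1)$. Lemma 6 and (4) give
$$\tilde H_{j+1}\le\lambda\tilde H_j+Cp\beta_j^2,\qquad \tilde S_{j+1}\le\tilde S_j+C\tilde H_j+Cp\beta_j^2,\qquad \tilde V_{j+1}\le3.5\tilde V_j+C\tilde S_j.$$
By (10), first $\tilde H_j$ and then $\tilde S_j$ are $O(\lambda^j)$. So is $\tilde V_j$ when $\lambda\ge3.9$. Markov's inequality gives $\mathbb P(\mathcal A^c)\le\sum_j\tilde S_j/\beta_j\le C\varepsilon^{1/4}$.

On $\mathcal A$, the difference in (9) equals
$$\sum_{j=i}^{t-1}\lambda^{-j-1}(\Delta_{j+1}+\mathcal E_{j+1})\mathbf 1_{\mathcal A_j}.$$
The martingale part has second moment at most $C\sum_{j=i}^{t-1}\lambda^{-2j}\tilde S_j\le C\lambda^{-i}$. The other part has expected absolute value at most $C\varepsilon^{1/2}$, by (10). ∎

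## 5. The crossover

In Sections 5 and 6 we assume $d\to\infty$. By passing to subsequences, it suffices to treat two cases.

* **Case I:** $p\to0$, $t_0=\lceil\log_\lambda(1/p)\rceil$, and $p\lambda^{t_0}\to a\in[1,4]$. Put $\Theta=\sqrt{aZ/3}$.
* **Case II:** $p\to p_0>0$ and $t_0=0$. Put $\Theta=\Theta_{p_0}$.

**Proposition 8.** *The variable $\Theta$ is almost surely finite and positive, and has no atoms. There are random variables $y_j$ with $2^{-j-1}\log y_j\to\Theta$ almost surely such that, for each fixed $j\ge0$,*
$$p\Lambda_{t_0+j}\to y_j\ \text{ in distribution},\qquad S_{t_0+j}\le4\Lambda_{t_0+j}\ \text{ whp}.$$

*Proof in Case I.* For fixed $i$, Lemma 6(a) gives $S_i=O_{\mathbb P}(1)$, and $X_i=0$ whp. The degrees of the blue vertices tend to infinity in probability, so each $\xi_u$ is asymptotically $\mathrm{Po}(k_u)$. Together with (4) and Lemma 3(iii), this shows that
$$(K_i,H_i)_{i\ge0}\to(Z_i,Z_i/2)_{i\ge0}\tag{11}$$
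in finite-dimensional distributions.

Now let $t=t_0+j$ with $j\in\mathbb Z$ fixed. Then $S_t$ and $V_t$ are $O_{\mathbb P}(1/p)$. Indeed, apply Lemma 7 at time $t_0-L$ for an arbitrarily large constant $L$, and then apply Lemma 6(a,c) a bounded number of times.

By Chernoff's bound, the sum of $(1+\deg u)^2$ over all vertices with $|\deg u-d|>d^{2/3}$ has expectation $o(n/d)=o(1/p)$. So these vertices are negligible in the sums below. In particular, $\sum_{u\in B_t}k_u^{3/2}D_u^{-1/2}=o_{\mathbb P}(1/p)$. By (1) and Lemma 3(iii),
$$\Lambda_t=K_t+o_{\mathbb P}(1/p),\qquad H_t=K_t/2+o_{\mathbb P}(1/p),\qquad S_t\le2K_t+o_{\mathbb P}(1/p).\tag{12}$$
Also $R_t=db_t+o_{\mathbb P}(n)$.

Consider round $t+1$. Chebyshev's inequality and (7) show that both $N$ and $|Y|$ equal $K_t+o_{\mathbb P}(1/p)$. The sum of the means in (6) lies between
$$\frac{R_t|Y|-N|Y|-\sum r_u\xi_u}{m_t}\quad\text{and}\quad\frac{R_t|Y|}{m_t}.$$
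Since $\sum r_u\xi_u\le2dN+o_{\mathbb P}(1/p)$, both expressions are $pb_t|Y|+o_{\mathbb P}(1/p)$. The conditional variances of $\sum e_u$ and $e(G[Y])$ are at most their conditional means. So (4) and (7) give
$$b_{t+1}=4b_t+2X_t+o_{\mathbb P}(1/p),\qquad X_{t+1}-X_t=\tfrac p2(b_{t+1}^2-b_t^2)+o_{\mathbb P}(1/p).$$

Take any subsequential limit in distribution $(x_j,\chi_j)_{j\in\mathbb Z}$ of $(pb_{t_0+j},pX_{t_0+j})_{j\in\mathbb Z}$, jointly with (11). Then $x_{j+1}=4x_j+2\chi_j$, and $\chi_j-x_j^2/2$ does not depend on $j$. By (9), (11) and (12),
$$\frac{3x_j+2\chi_j}{a4^j}\to Z\quad\text{in probability as }j\to-\infty.\tag{13}$$
In particular $x_j,\chi_j\to0$ as $j\to-\infty$. Hence $\chi_j=x_j^2/2$ for all $j$, and
$$x_{j+1}=4x_j+x_j^2.$$

Write $x_j=2\cosh\theta_j-2$ with $\theta_j\ge0$. The recursion becomes $\theta_{j+1}=2\theta_j$, and (13) gives $\theta_0^2=aZ/3$. Thus every subsequential limit is
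$$x_j=2\cosh(2^j\Theta)-2.$$
By (12), the proposition holds with $y_j=3x_j+x_j^2$.

*Proof in Case II.* For a fixed number of rounds, there are $O_{\mathbb P}(1)$ blue vertices, each with $r_u/m\to p_0$ in probability. The forced sets are disjoint whp and have asymptotically Poisson sizes. The other new blue pairs are asymptotically independent edges of probability $p_0$. Thus $(b_j,K_j)\to(\hat b_j,\hat K_j)$ in distribution, where $\hat K_j=K(\hat b_j)$. Also $\Lambda_j=K_j+o_{\mathbb P}(1)$, and $S_j\le3K_j$ whp. Take $y_j=p_0\hat K_j$.

The increments of $\hat b_j$ dominate independent $\mathrm{Po}(1)$ variables, so $\hat b_j$ grows at least linearly. Chernoff's bound and the conditional Borel–Cantelli lemma give, almost surely,
$$\hat K_j=p_0\hat b_j^2+O(\hat b_j\log\hat b_j),\qquad \hat b_{j+1}-\hat b_j=\hat K_j+O(\hat K_j^{0.55}).$$
Hence $\log(p_0\hat b_{j+1})=2\log(p_0\hat b_j)+O(\hat b_j^{-0.9})$. It follows that $\Theta$ exists and
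$$\log(p_0\hat b_j)=2^j\Theta+O(\hat b_j^{-0.9}).$$
Since $\hat b_j\to\infty$, we get $\Theta>0$ and $2^{-j-1}\log y_j\to\Theta$.

Fix $\theta$. On $\{\Theta=\theta\}$ we have $|\hat b_{j+1}-e^{2^{j+1}\theta}/p_0|\le\hat K_j^{0.2}$ for all large $j$. Given the past, this inequality has probability $O(\hat K_j^{-0.3})\to0$, because each atom of $\mathrm{Po}(K)$ is $O(K^{-1/2})$. So $\mathbb P(\Theta=\theta)=0$. ∎

## 6. The final rounds and the proof of Theorem 1

**Lemma 9.** *For every $\delta>0$ there is $y_*$ with the following property. Suppose $y=p\Lambda_{t_1}\ge y_*$ and $S_{t_1}\le4\Lambda_{t_1}$. Then, with conditional probability at least $1-\delta$ given $\mathcal F_{t_1}$,*
$$(1-\delta)2^{t-t_1}\log y\le\log(p\Lambda_t)\le\log(pS_t)\le(1+\delta)2^{t-t_1}\log y\tag{14}$$
*for all $t\ge t_1$, up to and including the first such time with $S_t>n/10$.*

*Proof.* Suppose $S_t\le n/10$ and $p\Lambda_t\ge1$. By (5), $\Lambda_t/2\le|Y|\le2\Lambda_t$ except with probability $O(1/\Lambda_t)$. Given such forced sets, both $k'_w$ and $r'_w$ dominate $\mathrm{Bin}(|Y|,p)$ for each $w\in Y$.

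By Chebyshev's and Markov's inequalities, at least half of the $w\in Y$ have $\min(k'_w,r'_w)\ge p|Y|/2$, except with probability $O(1/(p\Lambda_t))$. Since $kr/(k+r-1)\ge\min(k,r)/2$, we obtain
$$p\Lambda_{t+1}\ge(p\Lambda_t)^2/32\quad\text{except with probability }O(1/(p\Lambda_t)).$$

In the other direction, write $t=t_1+i$. Lemma 6(a) and Markov's inequality give
$$pS_{t+1}\le C2^i(\log y)(pS_t)^2\quad\text{except with probability }2^{-i}/\log y.$$

Iterate the two bounds. The total failure probability is $O(1/\log y)$, and otherwise
$$2^i(\log y-C)\le\log(p\Lambda_t)\le\log(pS_t)\le2^i(\log y+\log\log y+C).\qquad∎$$

The next lemma uses the fact that a blue vertex with only one white neighbour forces it with probability one. Put $J=\lceil3\log n/\log\log n\rceil$.

**Lemma 10.** *Suppose $d=\Omega(\log n)$ and $d\le\sqrt n$, and let $s$ be a stopping time. Let $\mathcal B$ be the event that $b_s\le n/2$ and $m_{s+1}\le n/d^3$. Then whp on $\mathcal B$, every vertex of degree at least $J$ is blue at time $s+2$. If $d-\log n\to\infty$, then whp on $\mathcal B$ every vertex is blue at time $s+2$.*

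*Proof.* The maximum degree is at most $Cd$ whp, so we may add to $\mathcal B$ the condition that all $r_u\le Cd$ at time $s$. Let $\mathcal G$ be generated by $\mathcal F_s$ and the forced sets of round $s+1$. Condition on $\mathcal G$, assume $\mathcal B$, and fix $w\in W'=W_{s+1}$.

For $u\ne w$, let $\alpha_u\le Cp$ be the conditional probability that $uw$ is an edge. Call this edge *bad* if $u\in W'$ or $u$ has another neighbour in $W'$. If $w$ is white at time $s+2$, then all its edges are bad.

By Lemma 5, the statuses of the pairs $uw$ (absent, bad, or present and not bad) are independent over $u$. The probability $\beta_u$ of a bad edge is $p$ for $u\in W'$, and at most $Cp^2|W'|$ otherwise. So $\sum_u\beta_u\le C/d$.

The probability that $w$ has at least $J$ bad edges is at most $(C/d)^J\le n^{-2}$. This proves the first claim. The probability that all its edges are bad is
$$\prod_u(1-\alpha_u+\beta_u)\le e^{2\sum\beta_u}\prod_u(1-\alpha_u)=(1+o(1))\,\mathbb P(w\text{ is isolated}\mid\mathcal G).$$
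Summing over $w$ and taking expectations gives $\mathbb E[m_{s+2};\mathcal B]\le(1+o(1))n(1-p)^{n-1}$. This tends to zero if $d-\log n\to\infty$. ∎

### The decisive round

For a fixed $j$, put
$$\Theta'=2^{-j-1}\log(p\Lambda_{t_0+j}),\qquad \ell_t=2^{t+1-t_0}\Theta',\qquad s=\min\{t\ge t_0+j:\ell_t\ge\log d\}.$$
These are all $\mathcal F_{t_0+j}$-measurable.

Fix $\eta>0$. Since $\log_2\Theta$ modulo $1$ has no atoms, it gives uniformly small probability to short arcs. By Proposition 8 and Lemma 9, we can choose $\delta\in(0,1/10)$ small, and then $j$ large, so that for large $n$ the following hold with probability at least $1-\eta$:

* the conclusion of Lemma 9 holds with $t_1=t_0+j$;
* $t_0+j<s\le t_0+\log_2\log d+O(1)$;
* no ratio $\ell_t/\log d$ or $\ell_t/\log(d\log n)$ lies in $[1-4\delta,1+4\delta]$.

Induction using (14) then gives $S_t\le nd^{-\delta}$ for $t_0+j\le t<s$. So (14) also holds at time $s$. Moreover, $\mathbb E[b_s\mid\mathcal F_{s-1}]\le2S_{s-1}$. Hence, with probability at least $1-\eta-o(1)$,
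$$b_s\le nd^{-\delta/2},\qquad|\log(p\Lambda_s)-\ell_s|\le\delta\ell_s,\qquad\Lambda_s\ge nd^\delta.\tag{15}$$
By (5), $\mathbb E[m_{s+1}\mid\mathcal F_s]\le ne^{-\Lambda_s/n}$. So whp on (15),
$$m_{s+1}\le n/d^3.\tag{16}$$
Both (15) and (16) require only $d\to\infty$.

*Proof of Theorem 1.* The graph is connected whp. Assume (15) and the condition on the ratios, so that $T>s$. There are two cases.

*Suppose $\ell_s>(1+4\delta)\log(d\log n)$.* Then $\Lambda_s\ge nd^\delta\log n$. By (5), $T=s+1$ whp.

*Suppose $\ell_s<(1-4\delta)\log(d\log n)$.* Then $\Lambda_s\le nd^{-\delta}\log n$. Each $\Lambda_u$ is at most $b_s=o(n)$, so (5) shows that $m_{s+1}$ has conditional mean at least $m_se^{-2\Lambda_s/m_s}=n^{1-o(1)}$. Its variance is at most its mean, so $T>s+1$ whp. In this case $d\le(\log n)^{1/\delta}$, so (16) and Lemma 10 give $T=s+2$ whp.

We have $\ell_{s-1}<\log d$ and $\ell_{s+1}\ge2\log d\ge\log(d\log n)$. Therefore, in both cases,
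$$T=\min\{t:\ell_{t-1}\ge\log(d\log n)\}=\big\lceil t_0+\log_2\log(d\log n)-\log_2\Theta'\big\rceil.$$
This identity holds with probability at least $1-\eta-o(1)$.

As $n\to\infty$ and then $j\to\infty$, $\Theta'$ converges in distribution to the atomless variable $\Theta$. So the distribution functions converge uniformly. By tightness, replacing $\Theta'$ by $\Theta$ changes the law of the ceiling by a vanishing amount in total variation. The same is true of any deterministic $o(1)$ shift inside the ceiling. Now let $\eta\to0$.

In Case I, $\lambda\to4$ gives
$$t_0-\log_2\Theta=\log_\lambda(1/p)-\log_4(Z/3)+o(1).$$
By Lemma 3(i), replacing $\lambda$ by $4$ changes this by $O(\log n\log d/d)$, which is $o(1)$ when $d\gg\log n\log\log n$.

In Case II, $t_0=0$ and $\log_2\log(d\log n)=\log_2\log n+o(1)$. ∎

## 7. Proof of Theorem 2

Now $d=O(\log n)$. Let $\mathcal C$ be the event that $v$ lies in the largest component. Its probability tends to $1-c_*/c$ in case (a), and to $1$ in case (b).

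### 7.1 Survival

We claim that for every $\eta>0$ there is $\kappa>0$ such that
$$\limsup_n\mathbb P(\mathcal C,\ H_t<\kappa\lambda^t)\le\eta\qquad\text{whenever }\sqrt n\le\lambda^t\le\kappa/p.\tag{17}$$
In case (b), this follows from (9), (11) and $Z>0$.

In case (a), for fixed $i$, $\lambda^{-i}H_i$ converges in distribution to the corresponding quantity $L_i$ for the process on a Poisson$(c)$ Galton–Watson tree. On the tree, the calculations of Lemmas 6 and 7 hold without error terms. So $L_i$ is an $L^2$-bounded martingale, with limit $L$. The same holds if the root has an additional blue parent. Call that limit $L'$; it has mean $1$.

Decomposing at the root gives $L'=\sum_w\lambda^{-\tau_w}L'_w$. Here $w$ runs over the children, $\tau_w<\infty$ is the time at which $w$ turns blue, and the $L'_w$ are independent copies of $L'$. So $q=\mathbb P(L'=0)$ satisfies $q=e^{c(q-1)}$ and $q<1$, which gives $q=c_*/c$. The same decomposition gives $\mathbb P(L=0)=q$.

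By (9), $\liminf\mathbb P(H_t\ge\kappa\lambda^t)\ge1-q-\eta$ for small $\kappa$. This event implies $\mathcal C$ whp, because $H_t\le R_t$ and all other components have $O(\log^2n)$ edges. This proves (17).

### 7.2 The lower bound

Choose $t$ with $\lambda^t\asymp1/(p\log n)$, so that $t\sim\log n/\log\lambda$. By Lemma 7, (4) and (17), whp on $\mathcal C$,
$$b_t=o(n),\qquad n^{1-o(1)}\le R_t=o(n).$$
In particular $T>t$.

Condition on such an $\mathcal F_t$ and expose the edges between $B_t$ and $W_t$. The expected number of pairs of these edges with a common white endpoint is at most $R_t^2/m_t=o(R_t)$. So whp there are $n_1=n^{1-o(1)}$ white vertices with exactly one blue neighbour, and $n_0=n-o(n)$ with none. The graph $G[W_t]$ is still distributed as $G(m_t,p)$.

Fix a large constant $A$. A *trap* is a tree component of $G[W_t]$ with at most $A\log n$ vertices, in which one vertex (the root) has exactly one blue neighbour and the others have none. Its *traversal time* is the number of rounds from its root turning blue until the whole trap is blue. Given $G$, these times are independent and their laws depend only on the rooted trees. We may therefore sample them in advance for all possible traps.

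Let $\Xi$ count the traps with traversal time at least $t'$. Distinct overlapping trees cannot both be components. For disjoint trees of sizes $k$ and $k'$, the probability that both are components is $(1-p)^{-kk'}=1+o(1)$ times the product of the individual probabilities. By Chebyshev's inequality, $\mathbb E\Xi\to\infty$ therefore implies $T\ge t+t'$ whp.

**Case (b).** Fix $D\ge3$ with $\gamma D<1$, and count stars with $D-1$ leaves rooted at the centre. By Lemma 4(i),
$$\mathbb E\Xi\ge n^{1-\gamma D-o(1)}e^{-\rho_Dt'}.$$
Optimising over $D$ gives the lower bound. If there is no such $D$, the bound $T>t$ suffices.

**Case (a).** Let $\pi_k$ be the probability that a uniform rooted labelled tree on $k$ vertices has traversal time at least $t'$. Using $ce^{-c}=c_*e^{-c_*}$,
$$\mathbb E\Xi\ge n_1\sum_{k\le A\log n}\binom{n_0}{k-1}k^{k-2}p^{k-1}(1-p)^{kn}\pi_k\ge n^{1-o(1)}\sum_{k\le A\log n}\frac{e^{-c_*k}(c_*k)^{k-1}}{k!}\,\pi_k.$$
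The last sum is the probability that a Poisson$(c_*)$ Galton–Watson tree has at most $A\log n$ vertices and traversal time at least $t'$.

Let $\nu_i$ be the expected number of vertices of that tree which turn blue exactly $i$ rounds after the root. The series
$$\sum_{i\ge0}\nu_iz^i=\sum_{l\ge0}M_{c_*}(z)^l$$
has radius of convergence $\mu=\mu(c_*)$. As a renewal sequence, $(\nu_i)$ satisfies $\nu_{i+j}\ge\nu_i\nu_j>0$. Fekete's lemma gives $\nu_i=\mu^{-i+o(i)}$.

The size of the tree has an exponential tail. So for large $A$, trees with more than $A\log n$ vertices contribute at most $n^{-2}$ to $\nu_{t'}$. The sum above is therefore at least $(\nu_{t'}-n^{-2})/(A\log n)$. For $t'=\lfloor(1-\varepsilon)\log n/\log\mu\rfloor$ we get $\mathbb E\Xi\ge n^{\varepsilon-o(1)}$, as required.

### 7.3 Colouring the bulk

Put $t_2=\lceil\log_\lambda n+\sqrt{\log n}\rceil$. We claim that, in probability on $\mathcal C$,
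$$pm_{t_2}\to c_*\ \text{ in case (a)},\qquad pm_{t_2}\to0\ \text{ in case (b)}.\tag{18}$$
Case (b) follows from (16), since $\eta$ there is arbitrary.

For case (a) we use a result of Luczak and McDiarmid [LM]: for $c>1$ and $\alpha>0$ there is $\delta>0$ such that whp every partition of the giant component of $G(n,c/n)$ into two parts, each of size at least $\alpha n$, has at least $\delta n$ crossing edges.

Whp $\sum_u(\deg u)^2\le Cn$, and then $H_t\le R_t\le\sqrt{Cnb_t}$. Apply (17) with $\lambda^t\asymp\kappa/p$. Outside an event of probability $\eta+o(1)$, on $\mathcal C$ at least $\alpha n$ vertices are blue by time $\log_\lambda n$, for all sufficiently small $\alpha>0$.

While at least $\alpha n$ vertices of the giant remain white, there are at least $\delta n$ blue–white edges. At least $\delta n/2$ of them have both endpoints of degree at most $D_0=2C/\delta$. Each of these fires independently with probability at least $1/D_0$. So whp the round colours at least $\delta n/(4D_0^2)$ vertices.

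After a bounded number of rounds, fewer than $\alpha n$ vertices of the giant are white. The giant has $(1-c_*/c+o(1))n$ vertices whp. Letting $\alpha,\eta\to0$ proves (18).

### 7.4 The upper bound in case (a), and in case (b) with $\gamma=0$

Fix $1<z<\mu(c_*)$ in case (a), or $1<z<e^2$ in case (b). Condition on an $\mathcal F_{t_2}$ satisfying (18). The white graph $G'=G[W_{t_2}]$ is subcritical, so whp its components have at most $\log^2n$ vertices.

For $D\ge2$, put $\phi(D)=g_z(D,2)/(D-1)$. By symmetry, this is $\mathbb Ez^\tau$, where $\tau$ is the time at which a specified white leaf is forced in the star chain started from $k=2$. Lemma 4 gives $\phi(D)\le C^D$.

For a white vertex $w$ in the component of $v$, take a shortest path $u_0u_1\dots u_l=w$ from $B_{t_2}$. It is induced, and $u_2,\dots,u_l$ have no blue neighbours. Let $\tau_w$ be the additional time until $w$ is blue. Wait for the vertices of the path to be blue, one after another. Monotonicity, the strong Markov property and Lemma 4(ii) give
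$$\mathbb E[z^{\tau_w}\mid G,\mathcal F_{t_2}]\le C^{r_{u_0}}\,C^{\deg_{G'}u_1}\prod_{i=2}^{l-1}\phi(\deg_{G'}u_i).$$

Let $\Sigma$ be the sum of the right side over all blue–white edges $u_0u_1$ and all induced paths $u_1\dots u_l$ of $G'$ with $l\le\log^2n$. Write $m=m_{t_2}$. Given such a path, the numbers of white neighbours that its vertices have off the path are independent $\mathrm{Bin}(m-l,p)$ variables. In case (a), uniformly in $l\le\log^2n$,
$$mp\,\mathbb E\phi(2+\mathrm{Bin}(m-l,p))\to c_*\,\mathbb E\phi(2+\mathrm{Po}(c_*))=M_{c_*}(z)<1.$$
In case (b) the limit is $0$. Summing a geometric series over $l$, and using the independence in Lemma 5, gives
$$\mathbb E[\Sigma\mid\mathcal F_{t_2}]=O\Big(\sum_{u\in B_{t_2}}r_uC^{r_u}\Big).$$

The last sum is at most $\sum_u(2C)^{\deg u}$, whose expectation is $ne^{O(d)}=n^{1+o(1)}$. So $\Sigma\le n^{1+o(1)}$ whp. By Markov's inequality and a union bound, whp
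$$\mathbb P(T>t_2+t'\mid G,\mathcal F_{t_2})\le z^{-t'}\Sigma.$$
Hence $T\le t_2+(1+o(1))\log n/\log z$ whp. Letting $z$ increase to $\mu(c_*)$, or to $e^2$, gives the required bound.

### 7.5 The upper bound in case (b) with $\gamma>0$

Call a vertex *small* if its degree is less than $J$. By (15), (16) and Lemma 10, whp every vertex that is white at time $t_2$ is small.

For fixed $k$, we have $\mathbb P(\mathrm{Bin}(n-k,p)<J)=n^{-\gamma+o(1)}$. Counting spanning trees shows that the expected number of connected sets of $k$ small vertices is at most $n^{1-\gamma k+o(1)}$. The same bound holds for the expected number of vertices with $k$ small neighbours.

Put $k_*=\lfloor1/\gamma\rfloor+1$, and call the components of the subgraph induced by small vertices *clusters*. Whp:

* every cluster has fewer than $k_*$ vertices;
* every vertex has fewer than $k_*$ small neighbours;
* there are at most $n^{1-\gamma k+o(1)}$ clusters of size $k$.

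Suppose that, at some time from $t_2$ on, a cluster $Q$ of size $k$ in the component of $v$ contains a white vertex. Then some blue vertex $u$ has a white neighbour in $Q$.

If $u$ is not small, it forces that neighbour with probability at least $1-k_*/J=1-o(1)$. If $u$ is small, then $u$ and all its white neighbours lie in $Q$. By Lemma 4(i), it forces at least one of them with probability at least $1-e^{-\rho_k}$.

At most $k$ successful rounds are needed to finish $Q$. So $Q$ is unfinished after $t'$ further rounds with probability at most
$$(t'+1)^k\big(e^{-\rho_k}+o(1)\big)^{t'-k}.$$
For $t'=\lceil(\sigma(\gamma)+\varepsilon)\log n\rceil$, the sum of these probabilities over all clusters is $o(1)$. Since $t_2\sim\log n/\log4$, this completes the proof of Theorem 2. ∎
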